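\documentclass[aps,prb,nofootinbib,twocolumn]{revtex4-1}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Optimal Readout for Adiabatic Quantum Simulators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A quantum simulator that has reached a ground state must still report its
properties, preferably without destroying it. Biamonte \emph{et al.} showed
that one adiabatically coupled probe qubit can do this for observables that
commute with the Hamiltonian. Here we show that the same probe can read any
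observable, and that it is asymptotically optimal. For spectral gap $\Delta$
and precision $\eps$, with failure probability and disturbance $\delta$, the
readout takes time $O(\log(1/\eps)\log(1/\delta)/\Delta\eps)$, up to an
additive polylogarithmic term. The simulated Hamiltonian stays on throughout.
We prove a matching lower bound, including both logarithms, for every quantum
algorithm that runs the Hamiltonian only forward in time as a black box. If
backward evolution is also available, the optimal time is
$\Theta(\log(1/\delta)/\Delta\eps)$ up to a similar additive term, which
improves the best previous bound by a factor $\log(1/\eps\delta)$. Time
reversal therefore speeds up ground state readout by a factor
$\Theta(\log(1/\eps))$.
\end{abstract}
\maketitle

\section{Introduction}

Quantum computers promise access to states of matter that no known classical
method can describe efficiently~\cite{Feynman,Lloyd}. Such a state is useful
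only once numbers have been extracted from it. Sampling an observable to
precision $\eps$ consumes of order $\eps^{-2}$ copies. Amplitude
estimation~\cite{KOS} needs of order $\eps^{-1}$ runs of the preparation
circuit and its inverse. When preparation is expensive, one would rather
prepare the state once and read it without damage.

Biamonte, Bergholm, Whitfield, Fitzsimons and Aspuru-Guzik~\cite{BBWFA}
proposed a device for this purpose. It couples an adiabatically controlled
register to one probe qubit, and a ground state expectation value appears as
the Ramsey frequency of the probe. Their method requires the observable to be
a constant of motion. This excludes most correlation functions and order
parameters.

Single-copy methods for general observables are of two kinds.
\emph{Adiabatic} methods go back to protective measurement~\cite{AV}, for which
qubit probes and smooth switching have both been studied~\cite{Schl}. A related
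approach perturbs the Hamiltonian and applies the Hellmann--Feynman
theorem~\cite{Wecker}. High-order finite differences have been used to improve
estimates of such energy derivatives~\cite{OBrien}.

\emph{Gate-model} methods restore the state after measuring it~\cite{Farhi}, or
filter the observable beforehand. The best bound we know of for one observable
is that of Chen and King~\cite{CK}. For spectral gap $\Delta$, and with failure
probability and disturbance $\delta$, their protocol uses evolution time
\begin{equation}\label{eq:CK}
O\!\left(\frac{\log(1/\delta)\,\log(1/\eps\delta)}{\Delta\eps}\right).
\end{equation}
They prove the lower bound $\Omega(1/\Delta\eps)$, and they put the cost of
adiabatic protective measurement at $\tilde O(1/\Delta\eps\sqrt\delta)$. Wada
and Yoshioka~\cite{WY} treat many observables and copies, again up to
logarithmic factors. Both protocols use controlled evolution forward and
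backward in time.

An analog simulator usually cannot run backward, and the cost of this
restriction depends on the task. It is quadratic for amplitude estimation and
Hamiltonian certification~\cite{TW,Allen,ELZ}, whereas a continuous-time state
distinguishing problem keeps its $1/\eps$ scaling~\cite{WCC}.

This paper determines the optimal readout time with and without time reversal.
For small $\eps$ and $\exp(-\eps^{-1/4})\le\delta\le1/3$, the two times are
\begin{align}
T_{\rm forward}&=\Theta\!\left(\frac{\log(1/\eps)\log(1/\delta)}{\Delta\eps}\right),
\label{eq:Tf}\\
T_{\rm reversible}&=\Theta\!\left(\frac{\log(1/\delta)}{\Delta\eps}\right).
\label{eq:Tr}
\end{align}
The first is attained, for every observable, by the one-probe device of
Ref.~\cite{BBWFA}. It is at most of order~\eqref{eq:CK}, although the device
neither controls nor reverses the Hamiltonian. The second improves
on~\eqref{eq:CK} by a factor $\log(1/\eps\delta)$ under the same access.

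The upper bounds combine known tools, which we credit where they are used. The
main new argument is the lower bound in~\eqref{eq:Tf}.

\textbf{Structure of this paper:}
Section~\ref{sec:overview} describes the simulator and its pulse sequence.
Section~\ref{sec:reversal} compares it with arbitrary algorithms, with and
without time reversal, and Sec.~\ref{sec:conclusion} concludes. All proofs are
in Appendix~\ref{sec:supp}.

\section{Simulator overview}\label{sec:overview}

Let $H$ be a finite-dimensional Hamiltonian with a nondegenerate ground state
$\ket\psi$ and a gap of at least $\Delta$, where $\Delta$ is known. Let $A$ be a
known Hermitian operator with $\|A\|\le1$. We wish to learn
$a=\bra\psi A\ket\psi$. Throughout, $\hbar=1$, logarithms are natural,
$0<\eps,\delta\le1/3$, and
\begin{equation}
\ell=\log(1/\eps\delta).
\end{equation}

An \emph{$(\eps,\delta)$-readout} receives one copy of $\ket\psi$. For every
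such $H$, it must return a number within $\eps$ of $a$ with probability at
least $1-\delta$. It is \emph{non-demolition} if it also leaves the register
within trace distance $\delta$ of $\ket\psi$.

The register and the probe qubit evolve under
\begin{equation}\label{eq:sim}
H\otimes 1+\bigl(\omega+g(t)A\bigr)\otimes\proj1 ,
\end{equation}
where $\omega$ is the level splitting of the probe. This is the Hamiltonian of
Ref.~\cite{BBWFA}, without the assumption $[A,H]=0$. We control only the real
coupling $g(t)$ and the probe. Probe gates and measurements take place while
$g=0$, and we treat them as instantaneous.

\textit{Initialization:}
The register is brought to $\ket\psi$ once, adiabatically or otherwise. We do
not count the cost of this step. An initial error in trace distance adds only
once to the final error, however long the readout lasts.

\textit{Adiabatic evolution:}
Let $E(g)$ be the ground energy of $H+gA$, measured from that of $H$. A
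\emph{pulse} $\mathsf P(g,t)$ ramps the coupling from $0$ to $g$, holds it for a
time $t$, and ramps it back. For $|g|\le\Delta/16$ and ramps of duration
$O(n^2/\Delta)$, the register returns to $\ket\psi$ and the probe state $\ket1$
gains the relative phase
\begin{equation}\label{eq:pulse}
e^{i\vartheta(g)}\,e^{-i(\omega+E(g))t}.
\end{equation}
The error is $O(n^22^{-n})$, uniformly in $t$ and $\|H\|$. The ramp phase
$\vartheta(g)$ is unknown, but it does not depend on $t$.

\textit{Measurement:}
For a constant of motion $E(g)=ga$, and one value of $g$ suffices. In general we
have only $E'(0)=a$. Weakening the coupling would reduce the nonlinear terms,
but it would also slow the probe. We instead keep the coupling of order
$\Delta$ and cancel these terms.

Fix an odd integer $K$. For $j=0,\dots,K$ put
\begin{equation}
x_j=\cos(j\pi/K),\qquad g_j=x_j\Delta/16 .
\end{equation}
Let $w_j$ be the weights for which $\sum_jw_jq(x_j)=q'(0)$ for all polynomials
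$q$ of degree at most $K$. For each $j$ in turn, apply from left to right
\begin{equation}\label{eq:echo}
\begin{aligned}
&\mathsf P(g_j,w_jt),\ \sigma_x,\ \mathsf P(g_j,0),\ \sigma_x &&\text{if }w_j>0,\\
&\mathsf P(g_j,0),\ \sigma_x,\ \mathsf P(g_j,|w_j|t),\ \sigma_x &&\text{if }w_j<0,
\end{aligned}
\end{equation}
where $\sigma_x$ flips the probe. Both probe states collect the same ramp
phases. The splitting $\omega$ also drops out, because $\sum_jw_j=0$, so it need
not be calibrated. The probe therefore undergoes
\begin{equation}\label{eq:Omega}
\ket0+\ket1\mapsto\ket0+e^{-i\Omega t}\ket1,\quad
\Omega=\sum_jw_jE(g_j).
\end{equation}

The hold times add up to exactly $Kt$, and $16\Omega/\Delta$ differs from $a$ by
at most $3K2^{-K}$. We take $K=O(\log(1/\eps))$ and find $\Omega$ from Ramsey
experiments with geometrically increasing $t$.

\begin{theorem}\label{thm:probe}
For every $A$, the simulator~\eqref{eq:sim} performs a non-demolition
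$(\eps,\delta)$-readout in time
\[
O\!\left(\frac{\log(1/\eps)\log(1/\delta)}{\Delta\eps}+\frac{\ell^5}{\Delta}\right).
\]
The control sequence is nonadaptive, has $|g|\le\Delta/16$, and depends only on
$\Delta$, $\eps$ and $\delta$.
\end{theorem}

\section{Effects of time reversal}\label{sec:reversal}

One might suspect that the factor $\log(1/\eps)$ comes from using finite
differences, or from having only one probe. To test this we allow any
\emph{forward-only algorithm}. Such an algorithm applies arbitrary
$H$-independent unitaries to the register and any number of ancillas. Between
them it makes controlled queries $e^{-iHt_k}$ with $t_k>0$, and it ends with a
measurement. Its cost is $T=\sum_kt_k$.

Queries may be arbitrarily short, so continuous control such as~\eqref{eq:sim}
is included as a Trotter limit. Adaptive choices of duration are included by
subdividing the queries, with $T$ the cost of the longest branch.

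\begin{theorem}\label{thm:lower}
There are constants $c,\eps_0>0$ with the following property. Let
$\eps\le\eps_0$ and $\delta\le1/3$, and let $A=\proj0$ act on one qubit of a
sufficiently large register. Every forward-only $(\eps,\delta)$-readout of $A$
has
\[
T\ge c\,\frac{\log(1/\eps)\log(1/\delta)}{\Delta\eps}.
\]
This holds even if $\|H\|\le9\Delta$ is promised and the state may be destroyed.
\end{theorem}

The hard instance is a particle bound to the end of a long chain. The observable
is the occupation of the end site, and the other sites are encoded in a random
basis. We perturb the self-energy of the end site by $s$ times a Chebyshev
polynomial of degree $K\sim\log(1/\eps)$. The occupation depends on the slope of
the self-energy, so it changes by an amount of order $Ks$.

Outside the band of the chain, however, the self-energy itself changes by only
$O(s)$. Inside the band the change is much larger, but there the particle
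escapes along the chain and forward evolution does not bring it back. The proof
shows that no algorithm can resolve $s\sim\eps/K$ in time $o(1/s)$.

Backward evolution removes this obstacle. We now allow $t_k$ of either sign, at
cost $\sum_k|t_k|$.

\begin{theorem}\label{thm:rev}
Suppose that some upper bound on $\|H\|$ is known. With backward evolution,
every $A$ has a non-demolition $(\eps,\delta)$-readout of cost
\[
O\!\left(\frac{\log(1/\delta)}{\Delta\eps}+\frac{\ell^3}{\Delta}\right),
\]
independently of that bound. Conversely, in the setting of
Theorem~\ref{thm:lower}, a cost of $\Omega(\log(1/\delta)/\Delta\eps)$ remains
necessary.
\end{theorem}

If $\delta\ge\exp(-\eps^{-1/4})$ then $\ell^4=O(1/\eps)$. The additive terms in
Theorems~\ref{thm:probe} and~\ref{thm:rev} are then absorbed, which
gives~\eqref{eq:Tf} and~\eqref{eq:Tr}.

\section{Conclusion}\label{sec:conclusion}

An adiabatic simulator with one probe qubit can read any observable of a gapped
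ground state and leave the state available for reuse. As in Ref.~\cite{BBWFA},
a $k$-local observable needs a $(k+1)$-local coupling. In the worst case, adding
a full quantum computer shortens the readout by at most a constant factor.
Adding time reversal as well shortens it by a factor $\Theta(\log(1/\eps))$.

These statements concern evolution time in a closed system. We have not
optimized constants, or the gate count in Theorem~\ref{thm:rev}. The lower bound
treats $H$ as a black box, and its hard instances are not local Hamiltonians.
Whether a promise that $H$ is two-local changes~\eqref{eq:Tf} remains open.

\onecolumngrid
\appendix
\section{Supporting material}\label{sec:supp}

We first prove Theorem~\ref{thm:probe}, then the lower bounds, and finally the
upper bound in Theorem~\ref{thm:rev}. For the upper bounds we choose units with
$\Delta=1$. We also set $H\psi=0$, since an energy offset plays no role in
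either protocol. We omit kets where convenient.

\subsection{Adiabatic evolution}

Let $Q=1-\proj\psi$, and let $R$ be the inverse of $H$ on the range of $Q$, so
that $\|R\|\le1$. For $y\perp\psi$ define
\[
F(y)=\langle\psi,A(\psi+y)\rangle\,y-QA(\psi+y).
\]
Then $\|F(0)\|\le1$. On the ball $\|y\|\le1/4$, the map $F$ is $3$-Lipschitz and
$\|F(y)\|\le2$.

\begin{lemma}\label{lem:static}
$E(g)$ extends continuously to the complex disk $|g|\le1/8$ and holomorphically
to its interior. There $|E(g)|\le5/32$, and $E'(0)=a$.
\end{lemma}
\begin{proof}
For $|g|\le1/8$, the map $y\mapsto gRF(y)$ is a contraction of the ball. Its
fixed point $y(g)$ is a uniform limit of polynomials in $g$, and $y(0)=0$. The
equation $Hy=gF(y)$ says that $\psi+y(g)$ is an eigenvector of $H+gA$ with
eigenvalue
\[
E(g)=g\,\langle\psi,A(\psi+y(g))\rangle .
\]
This gives the bound and the derivative. For real $g$, the second eigenvalue of
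$H+gA$ is at least $7/8$, so $E(g)$ is indeed the ground energy.
\end{proof}

Write $\psi(g)$ for the normalized ground state. For an integer $n\ge1$, our
upward ramp is
\[
g(t)=g\,\chi(t),\qquad \chi(t)=\frac1{1+e^{-t/8n}},\qquad
|t|\le\tau:=8n(n+1),
\]
and our downward ramp is $g\chi(-t)$. The exponentially small jumps of the
coupling at the ends are part of the schedule. The next lemma is an adiabatic
theorem of the exponential type of Refs.~\cite{Nenciu,HJ}. We prove the version
we need, which is uniform in $\|H\|$.

\begin{lemma}\label{lem:ramp}
Let $g$ be real with $|g|\le1/8$. Up to a phase and an error $O(n^22^{-n})$, the
upward ramp maps $\psi$ to $\psi(g)$, and the downward ramp maps $\psi(g)$ to
$\psi$.
\end{lemma}
\begin{proof}
On the strip $|\im t|\le8n$ we have $\re e^{-t/8n}>0$. Hence $\chi$ is
holomorphic there and $|\chi|\le1$. On the disks of radius $8n$ about $-\tau$
and $\tau$, it is within $e^{-n}$ of $0$ and $1$ respectively. For either ramp,
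define
\[
y_0=0,\qquad y_{k+1}=R\bigl[i\dot y_k+g(t)F(y_k)\bigr].
\]
We claim that, for $0\le k\le n$,
\begin{equation}\label{eq:iter}
\|y_{k+1}-y_k\|\le\|H(y_{k+1}-y_k)\|\le2^{-k}/8
\qquad\text{on }|\im t|\le8(n-k).
\end{equation}
This is clear for $k=0$. If it holds for all indices below $k$, the iterates up
to $y_k$ lie in the ball. Narrowing the strip by $8$ bounds the difference of
the derivative terms by $1/8$ of the previous bound, by Cauchy's estimate. The
terms containing $F$ contribute at most $3/8$ of it. This
proves~\eqref{eq:iter}.

Put $\phi=e^{-i\theta}(\psi+y_n)$, where
$\dot\theta=g(t)\langle\psi,A(\psi+y_n)\rangle$ and $\theta(-\tau)=0$. The
function $\theta$ may be complex. Direct substitution gives
\[
i\dot\phi-(H+g(t)A)\phi=e^{-i\theta}H(y_{n+1}-y_n).
\]
Since $|e^{-i\theta}|\le\|\phi\|$, the right side has norm at most
$2^{-n}\|\phi\|$ for real $t$. By Gr\"onwall's inequality, the exact evolution
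maps $\phi(-\tau)$ to within $O(\tau2^{-n})$ of $\phi(\tau)$.

It remains to identify these two vectors. Fix an endpoint, and let
$g_*\in\{0,g\}$ be the intended coupling there. Let $d_k$ be the supremum of
$\|y_k(t)-y(g_*)\|$ over the disk of radius $8(n-k)$ about the endpoint. The
estimates used above give
\[
d_0\le1/4,\qquad d_{k+1}\le d_k/2+e^{-n}/4,
\]
so $d_n\le2^{-n}$. The ramp therefore maps the initial ground state to within
$O(n^22^{-n})$ of a multiple of the final one. By unitarity, the multiple may be
taken to be a phase.
\end{proof}

During the hold, $\psi(g)$ is an exact eigenstate. Lemma~\ref{lem:ramp} thus
proves~\eqref{eq:pulse}, with an error independent of the hold time.

\subsection{Measurement}

\subsubsection{Weights and phase estimation}

The first lemma is the equality case of Bernstein's inequality.

\begin{lemma}\label{lem:weights}
We have $\sum_j|w_j|=K$ and $|16\Omega-a|\le3K2^{-K}$.
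\end{lemma}
\begin{proof}
Since $K$ is odd, $D(x)=\prod_j(x-x_j)$ is even and no node is zero. Lagrange
interpolation gives $w_j=-D(0)/(x_j^2D'(x_j))$, so the weights alternate in
sign. The Chebyshev polynomial $C_K(\cos\varphi)=\cos K\varphi$ has
$C_K(x_j)=(-1)^j$. Therefore $\sum_j|w_j|=|C_K'(0)|=K$.

By Lemma~\ref{lem:static}, the $k$th Taylor coefficient of $x\mapsto E(x/16)$
has modulus at most $(5/32)2^{-k}$. The weights are exact through degree $K$, so
$|\Omega-a/16|\le(5/32)K2^{-K}$.
\end{proof}

The second lemma is the reconstruction step of robust phase
estimation~\cite{Higgins,KLY}.

\begin{lemma}\label{lem:rpe}
Let $|\theta|\le2\pi/3$. From numbers $z_0,\dots,z_J$ with
$|z_j-e^{i2^j\theta}|\le1/2$, one can compute $\theta$ to within $2^{-J}\pi/6$.
\end{lemma}
\begin{proof}
The argument of $z_j$ gives $2^j\theta$ modulo $2\pi$ to within $\pi/6$. Start
from the principal argument of $z_0$. At step $j$ the candidates for $\theta$
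are spaced by $2^{-j}2\pi$. The correct one is within $2^{-j}\pi/2$ of the
previous estimate, so it is the nearest one.
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:probe}}

Choose an odd $K=O(\log(1/\eps))$ with $3K2^{-K}\le\eps/2$. Let $J$ be the least
integer with $2^J\ge17/\eps$, and put $\delta_j=2^{j-J-2}\delta$.

Suppose first that the ramps are exact, so that the register is in $\psi$ after
every pulse. For each $j\le J$, run the sequence~\eqref{eq:echo} with $t=2^j$ a
total of $O(\log(1/\delta_j))$ times. Measure $\sigma_x$ on the probe in half of
the runs and $\sigma_y$ in the others. By~\eqref{eq:Omega} and Hoeffding's
inequality, this gives $e^{i2^j\Omega}$ to within $1/2$, except with probability
$\delta_j$. Lemmas~\ref{lem:weights} and~\ref{lem:rpe} then give $a$ to within
$\eps$, except with probability $\sum_j\delta_j\le\delta/2$. The total hold time
is
\[
K\sum_{j=0}^J2^j\,O\bigl(\log(1/\delta)+J-j\bigr)
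=O\bigl(\eps^{-1}\log(1/\eps)\log(1/\delta)\bigr).
\]

There are $O(\ell^2)$ runs with $4(K+1)$ ramps each, hence $O(\ell^3)$ ramps in
all. Defer the measurements and replace the exact ramps by the true ones, one at
a time. By Lemma~\ref{lem:ramp}, the joint final state changes by
$O(\ell^3n^22^{-n})$ in trace distance. This is at most $\delta/2$ for a
suitable $n=O(\ell)$, which bounds both the failure probability and the
disturbance by $\delta$. The ramps take total time $O(\ell^3n^2)=O(\ell^5)$.
\qed

\subsection{Lower bounds}

We construct a family of chains and hide their basis. We then bound the
acceptance probability of any algorithm at complex values of the parameter.

\subsubsection{The chain}

Let $K\equiv1\pmod6$ be larger than a suitable absolute constant, and set
\[
G(\zeta)=C_K(\zeta)-\zeta=\sum_{m=1}^Kv_m\zeta^m,\qquad
B=K3^K,\qquad r=\frac1{2B^2}.
\]
The moduli of the coefficients of $C_K$ sum to $|C_K(i)|\le(1+\sqrt2)^K$, so
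$\sum_m|v_m|\le3^K$. Using $-1/2=\cos(2\pi/3)$, we also have
\begin{equation}\label{eq:G}
|G|\le2\ \text{ on }[-1,1],\qquad G(-1/2)=0,\qquad G'(-1/2)=K-1 .
\end{equation}

Let $\cK_\infty$ have the orthonormal basis $\ket1,\ket2,\dots$. Put
$h_{\rm c}=\sum_{m\ge1}(\ket m\bra{m+1}+\ket{m+1}\bra m)$ and
$\ket v=\sum_mv_m\ket m$. For $s\in\C$, define on $\C\ket0\oplus\cK_\infty$
\[
h_s=-2\proj0+h_{\rm c}+\ket{b_s}\bra0+\ket0\bra{b_{\bar s}},\qquad
\ket{b_s}=\ket1+s\ket v .
\]
This operator is affine in $s$, and it is Hermitian for real $s$.

For $z\notin[-2,2]$ write $z=\zeta+1/\zeta$ with $|\zeta|<1$. The resolvent of
the half-line is
\[
\bra m(z-h_{\rm c})^{-1}\ket{m'}=\sum_{j=0}^{\min(m,m')-1}\zeta^{|m-m'|+1+2j}.
\]
Hence the self-energy of site $0$ is
\[
\Sigma_s(z)=\bra{b_{\bar s}}(z-h_{\rm c})^{-1}\ket{b_s}=\zeta+\sigma(\zeta),
\qquad \sigma=2sG+s^2G_2 .
\]
Here $G_2$ is a polynomial of degree less than $2K$, and the moduli of its
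coefficients sum to at most $K9^K$. For $|s|\le r$ it follows that
\begin{equation}\label{eq:sigma}
|\sigma(\zeta)|\le5|s|\ \text{ for }\zeta\in[-1,1],\qquad
|\sigma'(\zeta)|\le3|s|B\ \text{ for }|\zeta|\le1 .
\end{equation}

\begin{lemma}\label{lem:chain}
Let $s$ be real with $|s|\le r$. Then $\|h_s\|\le3$. The lowest eigenvalue of
$h_s$ is simple and within $1/100$ of $-5/2$, and the rest of the spectrum is at
least $-2$. The ground state weight $a_s$ on site $0$ satisfies
\[
\bigl|a_s-\tfrac34+\tfrac38(K-1)s\bigr|\le|s| .
\]
\end{lemma}
\begin{proof}
The Schur complement formula gives
$\bra0(z-h_s)^{-1}\ket0=1/(z+2-\Sigma_s(z))$. For $s=0$ this equals
$1/(2+1/\zeta)$, whose only pole is at $\zeta=-1/2$, that is, at $z=-5/2$. Since
$\ket0$ is cyclic, $h_0$ has spectrum $\{-5/2\}\cup[-2,2]$. For real $s$ the
perturbation has norm at most $r3^K\le1/100$. The compression of $h_s$ to
$\cK_\infty$ is $h_{\rm c}\ge-2$, so at most one eigenvalue lies below $-2$.
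This proves the claims about the spectrum.

By~\eqref{eq:G}, the pole does not move to first order in $s$. Its residue is
$a_s=1/(1-\partial_z\Sigma_s)$, and $d\zeta/dz=-1/3$ at $\zeta=-1/2$. To first
order, therefore, $a_s=3/(4+2(K-1)s)$. The Riesz projection formula shows that
$a_s$ is holomorphic and bounded by an absolute constant for $|s|3^K\le1/10$.
The Taylor remainder is thus $O(s^29^K)=O(|s|/K^2)$, which is at most $|s|$ for
large $K$.
\end{proof}

Let $h_s^L$ be the compression of $h_s$ to the sites $0,\dots,L$. Its second
eigenvalue is again at least $-2$. The ground state of $h_s$ decays
geometrically beyond site $K$, so its truncation is an approximate eigenvector
of $h_s^L$. Hence the ground energy and ground state of $h_s^L$ converge to
those of $h_s$ as $L\to\infty$, uniformly for real $|s|\le r$.

\subsubsection{Hiding the basis}

We describe a random basis by a record of its use, in the manner of compressed
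and path-recording oracles~\cite{Zhandry,MH}. Fix $N\ge2$ and put
$M=\lfloor\sqrt N\rfloor$. For a Hilbert space $\cK$, the record space is
\[
\cF=\bigoplus_{X\subseteq\{1,\dots,N\},\ |X|\le M}\cK^{\otimes X}.
\]
Let $\cF_<$ be the part with $|X|<M$. Define
$V:(\C\oplus\cK)\otimes\cF_<\to(\C\oplus\C^N)\otimes\cF$ by
\[
V(\ket0\otimes\Psi)=\ket0\otimes\Psi,\qquad
V(f\otimes\Psi)=\frac1{\sqrt{N-|X|}}\sum_{\alpha\notin X}
\ket\alpha\otimes(f_\alpha\otimes\Psi)
\]
for $f\in\cK$ and $\Psi\in\cK^{\otimes X}$. Here $f_\alpha$ denotes $f$ placed
in the tensor factor labeled $\alpha$. The map $V$ is an isometry, because
$\alpha$ and $X\cup\{\alpha\}$ determine $X$. For a bounded operator $U$ on
$\C\oplus\cK$ put
\begin{equation}\label{eq:Q}
\cQ(U)=(1-VV^\dagger)+V(U\otimes1)V^\dagger,
\qquad\text{so that}\qquad\|\cQ(U)\|\le\max(1,\|U\|).
\end{equation}

For a bounded map $S:\cK'\to\cK$, let $\Gamma(S)=\bigoplus_XS^{\otimes X}$.
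Apart from scalars that depend on $|X|$, the maps $V$ and $V^\dagger$ only move
tensor factors. They therefore commute with applying $S$ to every factor, and so
\begin{equation}\label{eq:functor}
(1\oplus S)U'=U(1\oplus S)\quad\Longrightarrow\quad
\Gamma(S)\cQ(U')=\cQ(U)\Gamma(S).
\end{equation}

Consider an algorithm with a fixed initial state and an accepting projector
$\Pi$. Given an operator $h$ on $\C\oplus\cK$, start the record at
$X=\emptyset$ and replace every query $e^{-iHt}$ by
$\cQ(e^{-iht})=e^{-itVhV^\dagger}$. Call the final vector $\Phi(h)$. Queries act
as the identity when the control is off, and on any part of the register outside
$\C\oplus\C^N$.

\begin{lemma}\label{lem:hide}
Fix $L$ and $T$. For $N\ge L$ there is a random isometry $Y_0:\C^L\to\C^N$ with
the following property. Let $h$ be Hermitian on $\C\oplus\C^L$ with
$\|h\|\le3$. For an algorithm of cost at most $T$, the mean acceptance
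probability on $H=(1\oplus Y_0)h(1\oplus Y_0)^\dagger$ is
$\langle\Phi(h),\Pi\,\Phi(h)\rangle+o(1)$ as $N\to\infty$. The error is uniform
in $h$ and in the algorithm.
\end{lemma}
\begin{proof}
Let $Y$ have entries $y_{\alpha j}/\sqrt N$, where the $y_{\alpha j}$ are
independent uniform phases. Let $Y_0$ be the isometry in its polar
decomposition. We have
\[
\|Y\|\le\sqrt L,\qquad\|Y-Y_0\|\le\|Y^\dagger Y-1\|,\qquad
\mathbb E\|Y^\dagger Y-1\|^2\le L^2/N .
\]
Put $\hat Y=1\oplus Y$. Replacing $H$ by $\hat Yh\hat Y^\dagger$ thus changes
the mean probability by $o(1)$.

Purify the randomness by treating the $y_{\alpha j}$ as multiplication
operators, acting initially on the constant function. The Laurent monomials in
the phases are orthonormal. We identify $\cF$ with the span of the monomials
$\mathfrak m=\prod_{\alpha\in X}y_{\alpha j_\alpha}$ with $|X|\le M$. For
$|X|<M$ consider
\[
Y(\ket j\otimes\mathfrak m)=\frac1{\sqrt N}\sum_\alpha\ket\alpha\otimes y_{\alpha j}\mathfrak m,
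\qquad
Y^\dagger(\ket\alpha\otimes\mathfrak m)=\frac1{\sqrt N}\sum_j\ket j\otimes\bar y_{\alpha j}\mathfrak m .
\]
In the first sum, the terms with $\alpha\notin X$ give $V$ up to a factor
$1-O(M/N)$. For fixed $j$, the remaining terms are distinct basis vectors for
distinct $(\alpha,\mathfrak m)$. They form an operator of norm at most
$\sqrt{LM/N}$.

In the second sum, the term in which $y_{\alpha j}$ divides $\mathfrak m$, if
there is one, gives $V^\dagger$ up to a factor $1-O(M/N)$. Every other term has
exactly one negative exponent, so it determines both $\alpha$ and
$\mathfrak m$. These terms form an operator of norm at most $\sqrt{L/N}$.

It follows that $\hat Yh\hat Y^\dagger-VhV^\dagger$ has norm $o(1)$ on records
with $|X|<M$. On records with $|X|=M$ its norm is $O(L)$. The operator
$VhV^\dagger$ raises $|X|$ by at most one. By the Dyson series, the evolution
defining $\Phi(h)$ has amplitude at most $\sum_{k\ge M}(3T)^k/k!=o(1)$ on
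$|X|=M$ at all times. Duhamel's formula now shows that the two final vectors
differ by $o(1)$.
\end{proof}

The Dyson series of $\Phi(h_s^L)$ and $\Phi(h_s)$ agree through order $L-K$,
because no site beyond $L$ is reached sooner. Hence, for real $|s|\le r$,
\begin{equation}\label{eq:trunc}
\|\Phi(h_s^L)-\Phi(h_s)\|\le2\sum_{k>L-K}\frac{(3T)^k}{k!},
\end{equation}
uniformly in $N$. We may thus work with the infinite chain and the function
\[
p(s)=\langle\Phi(h_{\bar s}),\Pi\,\Phi(h_s)\rangle .
\]
It is entire, and it takes values in $[0,1]$ on the real axis.

\subsubsection{Growth lemma}

The anti-Hermitian part of $h_s$ has norm at most $3^K|s|$. For queries of
either sign, \eqref{eq:Q} therefore gives
\begin{equation}\label{eq:trivial}
|p(s)|\le\exp(2\cdot3^K|s|T).
\end{equation}
For forward queries the dependence on $K$ disappears. This is the only step that
uses the direction of time.

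\begin{lemma}\label{lem:growth}
For a forward-only algorithm of cost $T$, we have $|p(s)|\le e^{20|s|T}$ for all
complex $s$ with $|s|\le r$.
\end{lemma}
\begin{proof}
We describe the state of the chain by the past amplitudes on site $0$. We then
choose a norm on these histories that grows slowly. Its square is a storage
function in the sense of Ref.~\cite{Willems}. Assume $s\ne0$ and put
$\gamma=10|s|$.

\textit{Step 1: a weight.}
For $x=2\cos\varphi\in[-2,2]$, the map
$\ket m\mapsto\sin(m\varphi)/\sqrt{\pi\sin\varphi}$ identifies $\cK_\infty$ with
$L^2([-2,2])$, and $h_{\rm c}$ with multiplication by $x$. The vector $b_s$
becomes a function with
\[
\rho_s(x):=b_s(x)^2=\frac{\sin\varphi}{\pi}\bigl(1+s\,q(x)\bigr)^2,\qquad
q(x)=\sum_mv_m\frac{\sin m\varphi}{\sin\varphi},\qquad|q|\le B .
\]
For real $x$ outside $[-2,2]$ we set $\rho_s=0$ and $\sin\varphi=0$. Since
$|sq|\le1/2B$, we have $2\pi\re\rho_s\ge\sin\varphi$ everywhere.

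Define
\[
\lambda_s(x)=\frac{\gamma-\im\Sigma_s(x+i0)}{\pi},\qquad x\in\mathbb R .
\]
Write $\Sigma_s(x\pm i0)=\Lambda_s\mp i\pi\rho_s$, where $\Lambda_s$ is the
principal value. Replacing $s$ by $\bar s$ conjugates both $\Lambda_s$ and
$\rho_s$. Hence $\pi\lambda_s$ and $\pi\lambda_{\bar s}$ are the two numbers
$\gamma+\pi\re\rho_s\mp\im\Lambda_s$, and
\begin{equation}\label{eq:product}
\pi^2\bigl(\lambda_s\lambda_{\bar s}-|\rho_s|^2\bigr)
=\gamma^2+2\pi\gamma\re\rho_s-\bigl[(\im\Lambda_s)^2+\pi^2(\im\rho_s)^2\bigr].
\end{equation}
Since $\Lambda_0$ and $\rho_0$ are real, the bracket is at most
\[
|\Lambda_s-\Lambda_0|^2+\pi^2|\rho_s-\rho_0|^2
=\tfrac12\bigl(|\sigma(\zeta_+)|^2+|\sigma(\zeta_-)|^2\bigr),
\qquad\zeta_\pm=\zeta(x\pm i0).
\]
Outside the band, $\zeta_\pm\in[-1,1]$. Inside it,
$\zeta_\pm=e^{\mp i\varphi}$, which lies at distance $\sin\varphi$ from
$[-1,1]$. In both cases~\eqref{eq:sigma} gives
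\[
|\sigma(\zeta_\pm)|^2\le\bigl(5|s|+3|s|B\sin\varphi\bigr)^2
\le50|s|^2+18|s|^2B^2\sin\varphi\le\tfrac12\gamma^2+\gamma\sin\varphi .
\]
Substituting in~\eqref{eq:product}, we obtain
\begin{equation}\label{eq:dominate}
\lambda_s\lambda_{\bar s}\ge|\rho_s|^2+\gamma^2/2\pi^2 .
\end{equation}
The two weights are bounded and have a positive sum. So each is positive and
bounded away from zero.

\textit{Step 2: histories.}
Let $\cK_s$ be the space $L^2(0,\infty)$ with the equivalent norm
\[
\|f\|_s^2=\int_{\mathbb R}\lambda_s(x)|\hat f(x)|^2\,dx,\qquad
\hat f(x)=\int_0^\infty e^{-ix\tau}f(\tau)\,d\tau .
\]
Define the bounded map $S_s:\cK_s\to\cK_\infty$ by
$(S_sf)(x)=-ib_s(x)\hat f(x)$. By~\eqref{eq:dominate} and the Cauchy--Schwarz
inequality,
\[
|\langle S_{\bar s}f_1,S_sf_2\rangle|
=\Bigl|\int\rho_s\,\overline{\hat f_1}\,\hat f_2\,dx\Bigr|
\le\|f_1\|_{\bar s}\,\|f_2\|_s .
\]
Thus $S_{\bar s}^\dagger S_s$ is a contraction from $\cK_s$ to $\cK_{\bar s}$.

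\textit{Step 3: evolution of histories.}
Given $(c_0,f)\in\C\oplus\cK_s$, define a function $c$ on the real line as
follows. For $t<0$ put $c(t)=f(-t)$. For $t\ge0$ let $c(t)$ be the amplitude on
site $0$ of $e^{-ih_st}(c_0,S_sf)$. For $t\ge0$ set
\[
f_t(\tau)=c(t-\tau),\qquad U_s'(t)(c_0,f)=(c(t),f_t).
\]
The chain component $\eta$ obeys $i\dot\eta=x\eta+b_sc$, whose solution is
$\eta(t)=S_sf_t$. Hence
\begin{equation}\label{eq:intertwine}
(1\oplus S_s)\,U_s'(t)=e^{-ih_st}\,(1\oplus S_s),\qquad t\ge0 .
\end{equation}

The equation for site $0$ now reads $\dot c=2ic-k*c$. The kernel is
$k(\tau)=\int\rho_se^{-ix\tau}dx$ for $\tau>0$, and $k(\tau)=0$ for $\tau<0$. It
is square integrable, and its transform
$\int k(\tau)e^{ix\tau}d\tau=i\Sigma_s(x+i0)$ is bounded. Because $k$ is causal,
we may cut $c$ off at time $t$ and apply Plancherel's theorem. This gives
\[
\|f_t\|_s^2=2\re\int_{-\infty}^t\bar c\,(k*c)\,dt'+2\gamma\int_{-\infty}^t|c|^2\,dt' .
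\]
On the other hand, $\frac d{dt}|c|^2=-2\re[\bar c\,(k*c)]$. Therefore
\[
\frac d{dt}\bigl(|c(t)|^2+\|f_t\|_s^2\bigr)=2\gamma|c(t)|^2,
\qquad\text{and so}\qquad\|U_s'(t)\|\le e^{\gamma t}.
\]

\textit{Step 4: the algorithm.}
Run the algorithm with records in $\cK_s$ and queries $\cQ(U_s'(t_k))$. This is
possible because every $t_k$ is positive. By~\eqref{eq:Q}, the final vector
$\Phi_s'$ has norm at most $e^{\gamma T}$. The gates of the algorithm do not act
on the record, so~\eqref{eq:functor} and~\eqref{eq:intertwine} give
$\Phi(h_s)=\Gamma(S_s)\Phi_s'$. The same holds for $\bar s$. By Step~2,
\[
|p(s)|=\bigl|\langle\Phi_{\bar s}',\,
\Pi\otimes\Gamma(S_{\bar s}^\dagger S_s)\,\Phi_s'\rangle\bigr|
\le e^{2\gamma T}.\qedhere
\]
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:lower}}

Choose units with $\Delta=1/3$. We may assume
$T\le\eps^{-1}\log(1/\eps)\log(1/\delta)$, since otherwise there is nothing to
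prove. Let $K$ be the largest integer with $K\equiv1\pmod6$ and
$K\le\frac13\log(1/\eps)$, and put $s_0=6\eps/K$. Since $9^K\le\eps^{-3/4}$, we
have $100s_0\le r$ for small $\eps$.

By Lemma~\ref{lem:chain}, $a_s\le3/4-2\eps$ on $[s_0,2s_0]$ and
$a_s\ge3/4+2\eps$ on $[-2s_0,-s_0]$. For large $L$, the ground state weight of
$h_s^L$ on site $0$ is therefore below $3/4-\eps$ on the first interval and
above $3/4+\eps$ on the second. On both it lies in $[0.74,0.76]$, and the ground
energy is at most $-2.4$.

Take the register $\C^2\otimes\C^N$, with $N$ a power of two. Identify site $0$
with one basis vector of $\ket0\otimes\C^N$, and embed the other sites in
$\ket1\otimes\C^N$ by $Y_0$. Let $H$ act as $h_s^L$ on the image and as zero on
its complement. Then $H$ has gap at least $1/3$ and norm at most $3$. The
expectation value of $A=\proj0\otimes1$ is the weight on site $0$.

We next dispense with the input copy. A Hadamard test of $e^{-iH/2}$ can be
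arranged to give outcome $1$ with probability $(1-\sin(E/2))/2$ on an eigenstate
of energy $E$, and it leaves that eigenstate unchanged. This probability is
strictly monotone on $[-3,3]$. So $O(\log(1/\delta))$ repetitions and a
threshold give a test that passes $\psi$ and rejects the other eigenstates, each
with error at most $\delta'=10^{-4}\delta$.

Form a new algorithm that starts on site $0$, applies this test, and then runs
the readout. It accepts if the test is passed and the estimate is below $3/4$.
It is forward-only and has cost $T'=T+O(\log(1/\delta))$. The component that
passes the test is a ground state part, of squared norm between $a(1-\delta')$
and $a$, plus a vector of norm at most $\sqrt{\delta'}$. The acceptance
probability is therefore
\begin{align*}
&\text{at most }\bigl(\sqrt{0.76\,\delta}+\sqrt{\delta'}\bigr)^2\le0.8\,\delta
&&\text{for }s\in[-2s_0,-s_0],\\
&\text{at least }\bigl(\sqrt{0.74(1-\delta')(1-\delta)}-\sqrt{\delta'}\bigr)^2\ge0.48
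&&\text{for }s=s_0 .
\end{align*}
Choose $L$ and then $N$ so large that~\eqref{eq:trunc} and
Lemma~\ref{lem:hide} contribute at most $\delta/20$ to these probabilities. Both
choices depend only on $\eps$ and $\delta$. The function $p$ of the new
algorithm then satisfies
\begin{equation}\label{eq:sep}
0\le p(s)\le\delta\ \text{ on }[-2s_0,-s_0],\qquad p(s_0)\ge0.45 .
\end{equation}

Put $\beta=s_0T'$. Lemma~\ref{lem:growth} and Cauchy's estimate on the disk
$|s|\le100s_0$ give
\[
0.1\le p(s_0)-p(-s_0)\le\tfrac2{99}\,e^{2000\beta},
\]
so $2000\beta\ge1$.

Now remove the segment $[-2s_0,-s_0]$ from the disk $|s|<3s_0$. Let $\kappa>0$
be the harmonic measure of the segment as seen from $s_0$. By scaling, $\kappa$
is an absolute constant. The subharmonic function $\log|p|$ is at most
$\log\delta$ on the segment, and at most $60\beta$ on the circle. The maximum
principle and~\eqref{eq:sep} give
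\[
-1\le\log p(s_0)\le\kappa\log\delta+60\beta .
\]
Together, the two bounds yield $2060\beta\ge\kappa\log(1/\delta)$. Hence
$T'=\Omega(K\log(1/\delta)/\eps)$. For small $\eps$ the difference $T'-T$ is
negligible, and $K=\Omega(\log(1/\eps))$. \qed

\medskip
If backward queries are allowed, repeat this proof with $K$ a fixed large
constant, using~\eqref{eq:trivial} in place of Lemma~\ref{lem:growth}. Only the
constants change, and we obtain the lower bound in Theorem~\ref{thm:rev}.

\subsection{Readout with time reversal}

\subsubsection{Two tools}

We use the main theorem of Chen and King~\cite{CK} at constant precision. Let
$B$ be a Hermitian operator with $\|B\|\le1$, given by a block encoding. From
one copy of $\psi$, their protocol estimates $\bra\psi B\ket\psi$ to within
$0.02$ with failure probability $\delta$, and returns a state $\delta$-close to
$\psi$. It makes $O(\log(1/\delta))$ calls to the block encoding and uses a
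further evolution time $O(\log^2(1/\delta))$.

The second tool converts an average cost into a worst-case cost. It is due to
Belovs, Jeffery and Yolcu~\cite{BY,BJY}, and their framework has been used to
remove logarithms from ground energy estimation and ground state
preparation~\cite{JW,JSWW,CGWZ}. We include the short proof.

\begin{lemma}\label{lem:LV}
Suppose that a unitary circuit with controlled calls to an oracle $O$ maps a
unit vector $\xi$ to $\xi'$. Let $\xi_k$ be the component on which the $k$th
call acts, and suppose $\sum_k\|\xi_k\|^2\le\mu$. For every $n$ there is a
circuit with $n$ calls that maps $\xi$ to within $2\sqrt{\mu/n}$ of $\xi'$. Its
other gates do not depend on $O$ or $\xi$.
\end{lemma}
\begin{proof}
Adjoin, as a direct summand, one slot for each call. Apply $O$ to all slots at
once, which takes one call. Then run the circuit, replacing its $k$th call by a
swap of the queried subspace with slot $k$. With $\Xi=\bigoplus_k\xi_k$, this
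unitary maps $\xi\oplus\Xi$ to $\xi'\oplus\Xi$.

Use an ancilla to split $\xi$ into $n$ branches $\xi/\sqrt n$. Apply the unitary
to each branch in turn, always with the same slots, and recombine the branches.
If the slots start in $\Xi/\sqrt n$, the result is exactly
$\xi'\oplus\Xi/\sqrt n$. Starting with empty slots thus gives $\xi'$ to within
$2\|\Xi\|/\sqrt n$.
\end{proof}

\subsubsection{Proof of the upper bound in Theorem~\ref{thm:rev}}

We filter $A$ as in Ref.~\cite{CK}, using a filter that is exact and has a
bounded mean duration. Choose an integer $d\ge1$ with $2\pi d\ge2\|H\|+1$. On
the grid $t\in\mathbb Z/d$, define the probability distribution
$u_t\propto(\sin(t/4)/t)^4$. The Fourier transform of $(\sin(t/4)/t)^4$ vanishes
outside $(-1,1)$. By Poisson summation, $\sum_tu_te^{iEt}=0$ for every
excitation energy $E$. Consequently
\[
\sum_tu_t\,e^{iHt}Ae^{-iHt}\,\psi=a\psi,\qquad
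\sum_tu_t|t|=O(1),\qquad
\sum_{|t|>t_*}u_t=O(t_*^{-3}),
\]
with constants independent of $d$.

Add a qubit and a register for $t$, and put $\ket u=\sum_t\sqrt{u_t}\ket t$.
Define
\begin{align*}
\tilde A&=\tfrac12A\otimes\sigma_z+\sqrt{1-A^2/4}\otimes\sigma_x,&
Z&=\sum_te^{iHt}\tilde Ae^{-iHt}\otimes\proj t,\\
W&=\bigl(2\,\proj{0,u}-1\bigr)Z,&
\xi&=\psi\otimes\ket{0,u}.
\end{align*}
Both $\tilde A$ and $Z$ are Hermitian and unitary. We have
$\langle\xi,Z\xi\rangle=a/2$, $W\xi=a\xi-Z\xi$ and $WZ\xi=\xi$. So $W$ preserves
the plane spanned by $\xi$ and $Z\xi$, and
\[
\langle\xi,W^m\xi\rangle=\cos m\theta,\qquad
\theta=\arccos(a/2)\in[\pi/3,2\pi/3].
\]
A unit vector in this plane has the form $c_1\xi+c_2Z\xi$ with
$|c_1|+|c_2|\le2$. It therefore gives the value $t$ probability at most $4u_t$.

Let the oracle $O$ evolve under $H$ for a grid time in $[-1,1]$ selected by a
register. One call costs evolution time $2$. On the branch $t$, the operator $Z$
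needs $2\lceil|t|\rceil$ calls. Each application of $Z$ in $W^m\xi$ thus
contributes $O(1)$ to the sum in Lemma~\ref{lem:LV}.

To make the circuit finite, let $Z$ act as the identity for $|t|>t_*$, and
represent that tail by one basis state. Every intermediate state then changes by
$O(mt_*^{-3/2})$, so each application of $Z$ contributes $O(1+m^2/t_*^2)$. Take
$t_*$ to be a large constant times $m$. Lemma~\ref{lem:LV}, with $\mu=O(m)$, now
gives a circuit $\tilde W_m$ of cost $O(m)$ with
\[
|\langle\xi,\tilde W_m\xi\rangle-\cos m\theta|\le0.02 .
\]

Let $B_m$ be the Hermitian part of the block of $\tilde W_m$ in which all
ancillas keep their initial states. It acts on the register, has norm at most
$1$, and has a block encoding of cost $O(m)$ built from $\tilde W_m$ and its
inverse. Applied to $B_m$, the protocol of Ref.~\cite{CK} returns a number $e_m$
within $0.04$ of $\cos m\theta$. We have
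$\cos(m-1)\theta-\cos(m+1)\theta=2\sin\theta\sin m\theta$ and
$\sin\theta\ge\sqrt3/2$. With $e_0=1$, it follows that
\[
\bigl|e_m+\tfrac i2(e_{m-1}-e_{m+1})-e^{im\theta}\bigr|<\tfrac12 .
\]

Let $J$ be the least integer with $2^J\ge2/\eps$. Carry out these estimates for
$m=2^j$, in the order $j=0,\dots,J$. At level $j$ use the error parameter
$\delta_j=c'2^{j-J}\delta$, where $c'$ is a small constant. The disturbance
accumulated up to level $j$ is $O(\delta_j)$, so that level fails with
probability $O(\delta_j)$. Both the total failure probability and the final
disturbance are then at most $\delta$. Lemma~\ref{lem:rpe} gives $\theta$, and
hence $a=2\cos\theta$ to within $\eps$. The total cost is
\[
\sum_{j=0}^JO\bigl(2^j\log(1/\delta_j)+\log^2(1/\delta_j)\bigr)
=O\bigl(\eps^{-1}\log(1/\delta)+\ell^3\bigr).
\]
This completes the proof. \qed

\begin{thebibliography}{99}
\bibitem{Feynman} R. P. Feynman, Int. J. Theor. Phys. \textbf{21}, 467 (1982).
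\bibitem{Lloyd} S. Lloyd, Science \textbf{273}, 1073 (1996).
\bibitem{KOS} E. Knill, G. Ortiz, and R. D. Somma, Phys. Rev. A \textbf{75}, 012328 (2007).
\bibitem{BBWFA} J. D. Biamonte, V. Bergholm, J. D. Whitfield, J. Fitzsimons, and A. Aspuru-Guzik, \emph{Adiabatic quantum simulators}, arXiv:1002.0368.
\bibitem{AV} Y. Aharonov and L. Vaidman, Phys. Lett. A \textbf{178}, 38 (1993).
\bibitem{Schl} M. Schlosshauer, \emph{Protective measurement of a qubit by a qubit probe}, arXiv:2004.07281; \emph{Measuring the quantum state of a single system with minimum state disturbance}, arXiv:1601.06085.
\bibitem{Wecker} D. Wecker, M. B. Hastings, N. Wiebe, B. K. Clark, C. Nayak, and M. Troyer, \emph{Solving strongly correlated electron models on a quantum computer}, arXiv:1506.05135.
\bibitem{OBrien} T. E. O'Brien \emph{et al.}, \emph{Efficient quantum computation of molecular forces and other energy gradients}, arXiv:2111.12437.
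\bibitem{Farhi} E. Farhi, D. Gosset, A. Hassidim, A. Lutomirski, D. Nagaj, and P. Shor, Phys. Rev. Lett. \textbf{105}, 190503 (2010).
\bibitem{CK} C.-F. Chen and R. King, \emph{Catalytic tomography of ground states}, arXiv:2512.10247.
\bibitem{WY} K. Wada and N. Yoshioka, \emph{Copy-scarce learning of ground states}, arXiv:2609.38513.
\bibitem{TW} E. Tang and J. Wright, \emph{Amplitude amplification and estimation require inverses}, preprint (2025).
\bibitem{Allen} R. R. Allen, M. C. Caro, Y. Chen, T. Gur, and A. Lowe, \emph{The power of time reversal in Hamiltonian property testing}, arXiv:2610.04996.
\bibitem{ELZ} F. Escudero Guti\'errez, J. Lee, and S. Zur, \emph{Hamiltonian locality testing and certification do not achieve the Heisenberg limit}, arXiv:2610.03205.
\bibitem{WCC} E. Wang, J. Carolan, and A. M. Childs, \emph{On state distinguishing without inverse queries}, arXiv:2610.05389.
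\bibitem{Nenciu} G. Nenciu, Commun. Math. Phys. \textbf{152}, 479 (1993).
\bibitem{HJ} G. A. Hagedorn and A. Joye, J. Math. Anal. Appl. \textbf{267}, 235 (2002).
\bibitem{Higgins} B. L. Higgins \emph{et al.}, New J. Phys. \textbf{11}, 073023 (2009).
\bibitem{KLY} S. Kimmel, G. H. Low, and T. J. Yoder, Phys. Rev. A \textbf{92}, 062315 (2015).
\bibitem{Zhandry} M. Zhandry, \emph{How to record quantum queries, and applications to quantum indifferentiability}, CRYPTO 2019.
\bibitem{MH} F. Ma and H.-Y. Huang, \emph{How to construct random unitaries}, arXiv:2410.10116.
\bibitem{Willems} J. C. Willems, Arch. Rational Mech. Anal. \textbf{45}, 321 (1972).
\bibitem{BY} A. Belovs and D. Yolcu, \emph{One-way ticket to Las Vegas and the quantum adversary}, arXiv:2301.02003.
\bibitem{BJY} A. Belovs, S. Jeffery, and D. Yolcu, \emph{Taming quantum time complexity}, arXiv:2311.15873.
\bibitem{JW} S. Jeffery and F. Witteveen, \emph{Optimal quantum algorithm for ground-state energy estimation with a guiding state}, arXiv:2608.24494.
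\bibitem{JSWW} S. Jeffery, R. D. Somma, F. Witteveen, and R. de Wolf, \emph{Optimal ground-state preparation with a guiding state}, arXiv:2609.38091.
\bibitem{CGWZ} B. Chen, M. Gao, X. Wang, and S. Zhou, \emph{Optimal query complexity for ground-state preparation}, arXiv:2609.35668.
\end{thebibliography}
\end{document}
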